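\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{paralist}
\usepackage[bookmarks]{hyperref}

\title{Friedberg numberings via lexicographic suprema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathcal{C}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\pair}[1]{{\langle#1\rangle}}
\newcommand{\size}[1]{{\left|#1\right|}}
\DeclareMathOperator{\real}{real}

\theoremstyle{plain}      \newtheorem{thm}{Theorem}[section]
\theoremstyle{plain}      \newtheorem{lemma}[thm]{Lemma}
\theoremstyle{plain}      \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}     \newtheorem{rem}[thm]{Remark}

\def\noqed{\renewcommand{\qedsymbol}{}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Kjos-Hanssen, Stephan, and Teutsch proved that a class of infinite left-r.e.\ sets with a shift-persistent element has a $\Sigma_3$ index set iff it has a left-r.e.\ numbering iff it has a left-r.e.\ numbering without repetitions.  We give a short, self-contained proof in which each of the two numberings is defined by a formula.  The proof uses no algorithmic randomness, and it neither invokes Kummer's criterion nor keeps track of followers.  The same argument yields an exact characterization for classes which are allowed finite members.
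\end{abstract}

\section{Naming each set once}

Suppose that a formula tells us which programs describe members of a class.  Can we turn the formula into a list of the members?  Can we arrange that no member appears twice?  For sets with recursive, lexicographically increasing approximations, Kjos-Hanssen, Stephan, and Teutsch \cite[Theorem~3.7]{KST12} gave a common answer.  If the members are infinite, and one of them stays in the class whatever string is placed in front of it, then both tasks are possible precisely when the formula can be taken to be $\Sigma_3$.  We reprove this result as Theorem~\ref{thm: main}.

The original proof obtains a list by way of randomness.  It reduces the given $\Sigma_3$ set to the indices of the Martin-L\"of random sets, using a martingale lemma and a construction with moving blocks, and then lets approximations to Kolmogorov complexity decide how much of each set to copy.  We replace all of this with one supremum, read off directly from the $\Sigma_3$ formula.  The device of lowering a 1 to a 0 before attaching a fixed tail comes from \cite{KST12}.  The idea of copying a set for as long as a $\Pi_2$ condition keeps being confirmed is familiar from Yates's theorem \cite{Yat69} that a $\Sigma_3$ class of r.e.\ sets containing all finite sets is enumerable.

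Removing repetitions goes back to Friedberg \cite{Fri58}.  Kummer's priority-free method \cite{Kum90} follows the $\Sigma_2$ set of minimal indices and covers up wrong guesses with members of a reserve family.  Brodhead and Kjos-Hanssen \cite{BK09} applied it to the left-r.e.\ Martin-L\"of randoms, with the sets $1^n\Omega$ in reserve, and \cite{KST12} follows their plan.  Both papers first build a separate numbering of the sets outside the reserve.  A construction in stages, cited in \cite{BK09} and carried out in \cite{KST12}, then records which reserve sets are taken, searches for a sufficiently large fresh one after each wrong guess, and inserts those which were passed over.  More recently Faizrahmanov and Shchedrikova \cite{FS23} showed that an enumerable family of left-r.e.\ reals with no greatest element even has an effectively infinite class of Friedberg numberings.

We retain the minimal indices and the reserve.  As in the game proof of Friedberg's theorem by Muchnik, Shen, and Vyugin \cite{MSV12}, we first tolerate an r.e.\ set of discarded indices; Stephan and Teutsch \cite{ST14} also overwrite a left-r.e.\ numbering on such a set.  Our simplification is a fixed rule for overwriting: \emph{the $n^\text{th}$ discarded index receives the $n^\text{th}$ reserve set}.  When it is discarded, this index has written only $n$ bits, and the reserve set begins with $n$ ones, so the move is always legal.  The rule uses every reserve set exactly once, which leaves nothing to record, search for, or insert.  The separate numbering also becomes unnecessary, since avoiding the reserve is just one more $\Sigma_2$ condition on a minimal index.  None of the results discussed above is assumed in the proof.

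\paragraph{Notation.} We identify subsets of $\omega$ with their characteristic sequences, so a sequence is \emph{infinite} as a set when it has infinitely many 1's.  Juxtaposition denotes concatenation, $\size{\sigma}$ is the length of the binary string $\sigma$, $X \restr n$ consists of the first $n$ bits of $X$, and $\sigma \prec X$ says that $X$ begins with $\sigma$.  We write $\leq_\lex$ for the lexicographic order; maxima and suprema of sets refer to this order.  The map $\pair{\cdot,\cdot}$ is a recursive bijection from $\omega \times \omega$ to $\omega$, and $\emptyset'$ is the halting set.  Recall that limits of recursive approximations are uniformly $\emptyset'$-recursive, and that a relation is $\Sigma_2$ iff it is r.e.\ in $\emptyset'$ \cite{Soa87}.

\begin{defn}
A set $X$ is \emph{left-r.e.}\ if it is the bitwise limit of uniformly recursive sets $X_0 \leq_\lex X_1 \leq_\lex \dotsb$.  A \emph{left-r.e.\ numbering} of a class $\C$ is a map $e \mapsto \alpha_e$ from $\omega$ onto $\C$ with such approximations $\alpha_{e,s}$, recursive uniformly in $e$ and $s$.  It is \emph{Friedberg} if it is one-one, and \emph{universal} if $\C$ consists of all left-r.e.\ sets.
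\end{defn}

\begin{defn}[\cite{KST12}]
We call $C$ a \emph{shift-persistent element} of $\C$ when $\{\sigma C : \sigma \in \{0,1\}^*\} \subseteq \C$.
\end{defn}

\section{Suprema and unique witnesses}

Every nonempty family of sets has a supremum, whose prefix of length $n$ is the greatest prefix of length $n$ occurring in the family.  In particular, a nondecreasing sequence of sets converges bitwise to its supremum.  Since the sets in a left-r.e.\ numbering are uniformly $\emptyset'$-recursive, the relation $\alpha_e \neq \beta_d$ is $\Sigma_2$ for any two left-r.e.\ numberings $\alpha$ and $\beta$.

We need two further routine facts and include their proofs.

\begin{lemma} \label{lem: sup}
If $X$ is left-r.e.\ and $S_0, S_1, \dotsc$ are uniformly r.e., nonempty sets of strings, then $i \mapsto \sup\{\sigma X : \sigma \in S_i\}$ is a left-r.e.\ numbering.
\end{lemma}
\begin{proof}
Enumerate $S_i$ as an increasing union of nonempty finite sets $S_{i,s}$.  The sets $\max\{\sigma X_s : \sigma \in S_{i,s}\}$ can be computed prefix by prefix, uniformly in $i$ and $s$.  They are nondecreasing in $s$, and their supremum is $\sup_{\sigma \in S_i} \sup_s \sigma X_s = \sup_{\sigma \in S_i} \sigma X$.
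\end{proof}

\begin{lemma} \label{lem: witness}
For every $\Sigma_2$ set $M$ there is a co-r.e.\ set $P$ which contains exactly one pair $\pair{e,k}$ for each $e \in M$, and no other pairs.
\end{lemma}
\begin{proof}
Write $M = \{e : (\exists m)\: (\forall t)\: R(e,m,t)\}$ with $R$ recursive.  The sets
\[
V_e = \{n : (\forall m \leq n)\: (\exists t)\: \neg R(e,m,t)\}
\]
are uniformly r.e., and $V_e$ is finite iff $e \in M$.  Put $\pair{e,k}$ in $P$ iff $k$ is the least stage after which nothing enters $V_e$.  This is a $\Pi_1$ condition: nothing enters after stage $k$, and either $k=0$ or something enters at stage $k$.
\end{proof}

\section{From index sets to Friedberg numberings}

\begin{thm}[Kjos-Hanssen, Stephan, Teutsch \cite{KST12}] \label{thm: main}
Suppose that $\C$ has a shift-persistent element and that all its members are infinite left-r.e.\ sets.  Let $\alpha$ be any universal left-r.e.\ numbering.  Then these three conditions are equivalent:
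\begin{enumerate}[\scshape (i)]
\item The index set $\{e : \alpha_e \in \C\}$ is $\Sigma_3$.
\item $\C$ has a left-r.e.\ numbering.
\item $\C$ has a left-r.e.\ Friedberg numbering.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a shift-persistent element $C$.  It belongs to $\C$, so it has a left-r.e.\ approximation $C_0, C_1, \dotsc$.

\begin{proof}[\textsc{(i)}$\implies$\textsc{(ii)}]
Choose an r.e.\ relation $Q$ such that $\alpha_e \in \C$ iff $(\exists b)\: (\forall n)\: Q(e,b,n)$.  The sets
\[
S_{e,b} = \{\sigma : (\exists s)\: [\sigma 1 \prec \alpha_{e,s}] \text{ and } (\forall n < \size{\sigma})\: Q(e,b,n)\}
\]
are uniformly r.e.  Whenever $S_{e,b}$ is nonempty, let
\begin{equation} \label{eqn: beta}
\beta_{\pair{e,b}} = \sup \{\sigma 0 C : \sigma \in S_{e,b}\}.
\end{equation}

If $Q(e,b,n)$ fails for some $n$, then $S_{e,b}$ is finite.  So $\beta_{\pair{e,b}}$, if defined, is one of the sets $\sigma 0 C$ and belongs to $\C$.

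If $Q(e,b,n)$ holds for all $n$, then $\alpha_e$ belongs to $\C$ and hence is infinite.  Thus $S_{e,b}$ contains arbitrarily long prefixes of $\alpha_e$, which gives $\alpha_e \leq_\lex \beta_{\pair{e,b}}$.  On the other hand, each $\sigma \in S_{e,b}$ satisfies $\sigma 0 C \leq_\lex \alpha_{e,s} \leq_\lex \alpha_e$ for some $s$.  Therefore $\beta_{\pair{e,b}} = \alpha_e$.

Every member of $\C$ arises in the second case, so the sets \eqref{eqn: beta} are exactly the members of $\C$.  The pairs with $S_{e,b} \neq \emptyset$ form a nonempty r.e.\ set.  List them recursively and apply Lemma~\ref{lem: sup} with $X = 0C$.
\noqed
\end{proof}

\begin{proof}[\textsc{(ii)}$\implies$\textsc{(iii)}]
Let $\beta$ be any left-r.e.\ numbering of $\C$.  The \emph{reserve sets} $1^n 0 C$ are distinct members of $\C$, and every other member has exactly one index in
\[
M = \{e : (\forall j < e)\: [\beta_e \neq \beta_j] \text{ and } (\forall n)\: [\beta_e \neq 1^n 0 C]\}.
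\]
The first clause is $\Sigma_2$.  Unless $\beta_e = 1^\omega$, the second clause is equivalent to the $\Sigma_2$ condition $(\exists n)\: [1^n 0 \prec \beta_e \text{ and } \beta_e \neq 1^n 0 C]$.  At most one index of $1^\omega$ satisfies the first clause, so $M$ differs from a $\Sigma_2$ set in at most one element and is itself $\Sigma_2$.

Take $P$ as in Lemma~\ref{lem: witness}.  Its complement is r.e.\ and infinite, and so has a one-one recursive enumeration $r(0), r(1), \dotsc$.  Define
\begin{equation} \label{eqn: zeta}
\zeta_i =
\begin{cases}
1^n 0 C & \text{if $i = r(n)$;} \\
\beta_e & \text{if $i = \pair{e,k} \in P$.}
\end{cases}
\end{equation}
The first line lists each reserve set once, and the second line lists each remaining member of $\C$ once.  To approximate $\zeta_i$, where $i = \pair{e,k}$, use the uniformly recursive sets
\[
\zeta_{i,s} =
\begin{cases}
1^n 0 C_s & \text{if $i = r(n)$ for some $n < s$;} \\
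(\beta_{e,s} \restr s)\, 0^\omega & \text{otherwise.}
\end{cases}
\]
These converge to $\zeta_i$, and each line is nondecreasing in $s$.  A change of line occurs only for $i = r(n)$ between stages $n$ and $n+1$, and there
\[
\zeta_{i,n} \leq_\lex 1^n 0^\omega \leq_\lex 1^n 0 C_{n+1} = \zeta_{i,n+1}.
\]
So $\zeta$ is a left-r.e.\ Friedberg numbering of $\C$.
\noqed
\end{proof}

\begin{proof}[\textsc{(iii)}$\implies$\textsc{(i)}]
If $\zeta$ numbers $\C$, then $\alpha_e \in \C$ iff $(\exists i)\: [\alpha_e = \zeta_i]$, and the equality is $\Pi_2$.
\noqed
\end{proof}
This closes the cycle of implications.
\end{proof}

\begin{rem}
The statement in \cite{KST12} speaks of infinite left-r.e.\ \emph{reals}.  Our proof also covers the reading in which $\C \subseteq (0,1]$ and numberings are given by nondecreasing rational approximations.  Write $\real(X) = \sum_{n \in X} 2^{-n-1}$, and for $x \in [0,1]$ let
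\[
E(x) = \sup\{\sigma 0^\omega : \text{$\sigma$ is empty or $\real(\sigma 0^\omega) < x$}\}.
\]
For $x>0$ this is the unique binary expansion of $x$ with infinitely many 1's.  By Lemma~\ref{lem: sup}, $E$ turns a left-r.e.\ numbering of reals into one of sets, index by index, and $\real$ turns it back.  The only property of a universal numbering used above is that its range includes $\C$.  Hence the proof applies to the expansions, and its conclusion transfers to the reals.
\end{rem}

Randomness now enters only as an application.

\begin{cor}[Brodhead, Kjos-Hanssen \cite{BK09}]
The left-r.e.\ Martin-L\"of random sets have a left-r.e.\ Friedberg numbering.
\end{cor}
\begin{proof}
The set $\alpha_e$ is Martin-L\"of random iff $(\exists c)\: (\forall n)\: [K(\alpha_e \restr n) \geq n-c]$, where $K$ is prefix-free complexity.  The inequality is $\emptyset'$-recursive, so the index set is $\Sigma_3$.  Random sets are infinite, and $\sigma\Omega$ is left-r.e.\ and random for every $\sigma$, where $\Omega$ is Chaitin's halting probability \cite{DH10}.
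\end{proof}

\section{Admitting finite sets}

We used the hypothesis that members of $\C$ are infinite just once, to see that the supremum \eqref{eqn: beta} reaches $\alpha_e$.  This makes it easy to say what happens without it.

\begin{thm} \label{thm: finite}
Let $\C$ be any class of left-r.e.\ sets with a shift-persistent element $C$, and let $\alpha$ be a universal left-r.e.\ numbering.  Then these three conditions are equivalent:
\begin{enumerate}[\scshape (i)]
\item $\{e : \alpha_e \in \C\}$ is $\Sigma_3$ and $\{\sigma : \sigma 0^\omega \in \C\}$ is $\Sigma_2$.
\item $\C$ has a left-r.e.\ numbering.
\item $\C$ has a left-r.e.\ Friedberg numbering.
\end{enumerate}
\end{thm}
\begin{proof}
The proof of \textsc{(ii)}$\implies$\textsc{(iii)} is unchanged, as is the proof that \textsc{(iii)} makes the index set $\Sigma_3$.  A left-r.e.\ approximation to $\sigma 0^\omega$ equals $\sigma 0^\omega$ as soon as its first $\size{\sigma}$ bits have settled.  So for any left-r.e.\ numbering $\beta$,
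\begin{equation} \label{eqn: finite}
\beta_e = \sigma 0^\omega \iff (\exists s)\: (\forall t \geq s)\: [\beta_{e,t} = \sigma 0^\omega],
\end{equation}
which is a $\Sigma_2$ condition.  Quantifying existentially over $e$ completes \textsc{(iii)}$\implies$\textsc{(i)}.

Now assume \textsc{(i)}.  By \eqref{eqn: finite}, ``$\alpha_e$ is finite'' is $\Sigma_2$, so the $\alpha$-indices of the infinite members of $\C$ form a $\Sigma_3$ set.  If this set is nonempty, let $Q$ represent it.  Then \eqref{eqn: beta} numbers a subclass of $\C$ containing all the infinite members.

For the finite members, choose a recursive $R$ such that $\sigma 0^\omega \in \C$ iff $(\exists b)\: (\forall n)\: R(\sigma,b,n)$.  Give the pair $(\sigma,b)$ the stage $s$ approximation $\sigma 0^\omega$ if $R(\sigma,b,n)$ holds for all $n<s$, and $\sigma C_s$ otherwise.  This numbers a subclass of $\C$ containing all the finite members.  Interleaving the numberings yields \textsc{(ii)}.
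\end{proof}

\begin{cor}
Theorem~\ref{thm: main} fails if the word ``infinite'' is omitted.
\end{cor}
\begin{proof}
Take $A \in \Sigma_3 - \Sigma_2$, and let $\C$ consist of the co-finite sets and the singletons $\{n\}$ with $n \in A$.  Then $1^\omega$ is shift-persistent, and the index set of $\C$ is $\Sigma_3$ because the conditions $\alpha_e = \sigma 1^\omega$ and $\alpha_e = \{n\}$ are $\Pi_2$.  Since $0^n 1 0^\omega \in \C$ iff $n \in A$, Theorem~\ref{thm: finite} shows that $\C$ has no left-r.e.\ numbering.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BK09}
K.~Brodhead and B.~Kjos-Hanssen.
Numberings and randomness.
In \emph{Mathematical Theory and Computational Practice (CiE 2009)}, pages 49--58. Springer, 2009.
arXiv:1408.2169.

\bibitem{DH10}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, 2010.

\bibitem{FS23}
M.~Faizrahmanov and Z.~Shchedrikova.
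Effectively infinite classes of numberings and computable families of reals.
\emph{Computability}, 12(4), 2023.
doi:10.3233/COM-230461.

\bibitem{Fri58}
R.~M. Friedberg.
Three theorems on recursive enumeration. I.~Decomposition. II.~Maximal set. III.~Enumeration without duplication.
\emph{Journal of Symbolic Logic}, 23:309--316, 1958.

\bibitem{KST12}
B.~Kjos-Hanssen, F.~Stephan, and J.~Teutsch.
Arithmetic complexity via effective names for random sequences.
\emph{ACM Transactions on Computational Logic}, 13(3), 2012.
arXiv:1008.4825.

\bibitem{Kum90}
M.~Kummer.
An easy priority-free proof of a theorem of Friedberg.
\emph{Theoretical Computer Science}, 74(2):249--251, 1990.

\bibitem{MSV12}
A.~Muchnik, A.~Shen, and M.~Vyugin.
Game arguments in computability theory and algorithmic information theory.
arXiv:1204.0198, 2012.

\bibitem{Soa87}
R.~I. Soare.
\emph{Recursively Enumerable Sets and Degrees}.
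Springer, 1987.

\bibitem{ST14}
F.~Stephan and J.~Teutsch.
Things that can be made into themselves.
\emph{Information and Computation}, 237:174--186, 2014.
arXiv:1208.0682.

\bibitem{Yat69}
C.~E.~M. Yates.
On the degrees of index sets.~II.
\emph{Transactions of the American Mathematical Society}, 135:249--266, 1969.

\end{thebibliography}

\end{document}
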